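\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PW}{\mathcal{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Tauberian theorems with finitely many scales]{Tauberian theorems with finitely many scales and generic spectral synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider regularizing transforms $M^{f}_{\varphi}(x,y)=(f\ast\varphi_{y})(x)$ of distributions of unrestricted growth on $\R^{n}$. The kernel $\varphi$ is an arbitrary compactly supported distribution with non-zero mean. We prove that almost every choice of $n+1$ scales $y$ determines $f$, and that the number $n+1$ is optimal. This extends the three squares theorem, for generic sizes, to every kernel, and it yields Tauberian theorems without growth conditions. The result is an instance of a theorem on analytic families of kernels, which also shows that $n+1$ generic rotations suffice for every set with the Pompeiu property. Finally, we prove that spectral synthesis, which is known to fail for $n\geq2$, holds for \emph{every} finite system of convolution equations with kernels of non-zero mean once the kernels are dilated by generic factors.
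\end{abstract}

\maketitle

\section{Introduction}

A Tauberian theorem recovers a property of a function from the corresponding property of its averages. The model is Wiener's theorem, according to which a bounded function is determined by its convolutions with a family of integrable kernels precisely when their Fourier transforms have no common real zero; see \cite{Korevaar}. A multidimensional theory for generalized functions was built by Vladimirov, Drozhzhinov, and Zav'yalov \cite{VDZ}. One of its basic objects is the \emph{regularizing transform}
$$
M^{f}_{\varphi}(x,y)=(f\ast\varphi_{y})(x),\qquad \varphi_{y}=y^{-n}\varphi(\cdot/y),\qquad (x,y)\in\R^{n}\times\R_{+}.
$$
Extending \cite{DZ}, Pilipovi\'{c} and Vindas \cite{PV2014,PV} showed how to recover from $M^{f}_{\varphi}$, up to correction terms, the asymptotic behavior of a vector-valued distribution and the space in which it takes its values. Their kernels are those for which $\hat\varphi$ does not vanish identically on any ray. Two hypotheses underlie these theorems: $f$ is tempered, and the transform is known for a whole interval of scales.

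Our aim is to find out what remains true when both hypotheses are dropped. The kernel must then have compact support, and the basic question is the following one. Do finitely many equations
\begin{equation}\label{eq:intro}
M^{f}_{\varphi}(\,\cdot\,,y_{j})=0,\qquad j=1,\dots,N,
\end{equation}
force an arbitrary $f\in\mathcal{D}'(\R^{n})$ to vanish?

For special kernels this is a classical subject. Two suitable scales suffice for balls and spheres, by the two-radius theorem \cite{Z72}. Three suitable scales suffice for the square, by the three squares theorem of Berenstein and Taylor \cite{BT77}, of which a local version is given in \cite{BGY}. For a general kernel there is a serious obstacle. Schwartz \cite{Schwartz} proved that on the line the exponential polynomial solutions of a system of convolution equations are dense among all solutions. This property is called \emph{spectral synthesis}. Ehrenpreis \cite{Ehrenpreis} and Malgrange \cite{Malgrange} proved it for one equation on $\R^{n}$. Gurevich \cite{Gurevich} showed that it fails for systems when $n\geq2$. A finite system may even have non-zero solutions although the Fourier transforms of its kernels have no common zero in $\C^{n}$. There is thus no Wiener criterion that one could apply to \eqref{eq:intro}. The positive results for systems that are known to us need either lower bounds on the Fourier transforms, as for the slowly decreasing systems of \cite{BT80}, or special structure, such as rotation invariance \cite{BST} or exponential polynomial transforms \cite{BY}.

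We shall prove that this obstacle disappears for generic scales, whatever the kernel. If $\varphi\in\mathcal{E}'(\R^{n})$ has non-zero mean, then \eqref{eq:intro} with $N=n+1$ implies $f=0$, unless $(y_{1},\dots,y_{n+1})$ lies in an exceptional set of Hausdorff dimension at most $n$ (Theorem \ref{th:scales}). Neither the number of scales nor this dimension can be lowered in general. More generally, let $\varphi_{1},\dots,\varphi_{N}\in\mathcal{E}'(\R^{n})$ be any kernels with non-zero means, with $N$ arbitrary. Then the system
\begin{equation}\label{eq:system}
f\ast(\varphi_{j})_{y_{j}}=0,\qquad j=1,\dots,N,
\end{equation}
has spectral synthesis for almost all $(y_{1},\dots,y_{N})$ (Theorem \ref{th:synthesis}). No regularity, symmetry, or slow decrease is assumed. We also treat kernels of mean zero (Theorem \ref{th:meanzero}) and rotations (Corollary \ref{cor:pompeiu}). Unlike the theorems on balls and squares, our results do not describe the exceptional parameters explicitly.

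The proofs compare a Fourier transform with its maximum under very small complex changes of the parameter. For generic parameters, a dimension count for Taylor polynomials shows that at each point one of the $n+1$ transforms is comparable with that maximum. The maximum may itself be much too small to give a B\'{e}zout identity. The main new step is to show that it never obstructs \emph{approximation}. We achieve this with a plurisubharmonic weight whose smoothing radius is defined by an implicit equation.

The paper has the following plan. Section \ref{sec:prelim} collects the tools from complex analysis and algebraic geometry. The weight is constructed in Section \ref{sec:families}, for general analytic families of kernels. Section \ref{sec:generic} deals with ideals generated by $n+1$ generic members of such families. The Tauberian theorems for regularizing transforms are deduced in Section \ref{sec:tauber}, and Section \ref{sec:synthesis} is devoted to spectral synthesis.

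\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm and $B(z,r)$ for its open balls. In parameter spaces we use the maximum norm $\|\cdot\|$ and its closed complex polydiscs $D(t,r)$. Integrals over $\C^{n}$ are taken with respect to Lebesgue measure. Constants denoted by $C$ may change from line to line.

\subsection{The Paley-Wiener algebra}\label{sub:PW}
For $\mu\in\mathcal{E}'(\R^{n})$ let $\hat\mu(z)=\langle\mu(x),e^{-iz\cdot x}\rangle$. An entire function $G$ is said to be of \emph{type} $L$ if $|G(z)|\leq C(1+|z|)^{C}e^{L|\im z|}$. Equivalently, it is the Fourier transform of a distribution supported in $\overline{B(0,L)}$. The functions of finite type form the algebra $\PW$, to which we transfer the topology of $\mathcal{E}'(\R^{n})$. Its natural weight is
$$
p(z)=|\im z|+\log(2+|z|).
$$
By the mean value inequality, $G$ has type $L$ if and only if
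\begin{equation}\label{eq:norm}
\int|G|^{2}e^{-2L|\im z|}(1+|z|)^{-C}<\infty
\end{equation}
for some $C$. If a sequence of entire functions converges in one of the norms \eqref{eq:norm}, then it converges in $\PW$, and so do its powers. Note that if $f\in\mathcal{D}'(\R^{n})$ satisfies $f\ast\mu_{j}=0$ for all $j$, then $f\ast\mu=0$ whenever $\hat\mu$ lies in the closed ideal generated by the $\hat\mu_{j}$.

\subsection{Weighted estimates and the Koszul complex}
Let $\phi$ be plurisubharmonic on a convex open set $\Omega\subseteq\C^{n}$. By H\"{o}rmander's theorem \cite[Thm. 4.4.2]{Hbook}, for every $\db$-closed $(0,q)$-form $\alpha\in L^{2}(e^{-\phi})$, $q\geq1$, there is $u$ such that
\begin{equation}\label{eq:hormander}
\db u=\alpha,\qquad \int_{\Omega}|u|^{2}e^{-\phi}(1+|z|^{2})^{-2}\leq\int_{\Omega}|\alpha|^{2}e^{-\phi}.
\end{equation}
We also need the following case of Skoda's theorem \cite{Skoda}, with $\Omega=\C^{n}$. If $H$ and $\mathbf{G}=(G_{1},\dots,G_{n+1})$ are entire and $\int|H|^{2}|\mathbf{G}|^{-2(n+2)}e^{-\phi}<\infty$, then $H=\sum A_{j}G_{j}$ with entire functions $A_{j}$ satisfying $\int|A_{j}|^{2}|\mathbf{G}|^{-2(n+1)}e^{-\phi}<\infty$.

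Given $G_{1},\dots,G_{N}\in\PW$, let $K_{l}$ be the $l$th exterior power of the space with basis $e_{1},\dots,e_{N}$. The $e_{j}$ anticommute with the $d\bar z_{i}$. Let $\iota$ be the odd derivation, linear over functions, with $\iota e_{j}=G_{j}$ and $\iota\, d\bar z_{i}=0$. The operator $\nabla=\iota-\db$ satisfies $\nabla^{2}=0$. The next argument comes from \cite{H67}.

\begin{lemma}\label{lem:descent}
Let $h$ be holomorphic on $\Omega$ with values in $K_{l}$. Suppose that $h=\nabla\eta$, where $\eta=\sum_{q}\eta_{q}$ and $\eta_{q}$ is a $(0,q)$-form with values in $K_{l+q+1}$.
\begin{enumerate}
\item[(i)] If $\Omega=\C^{n}$ and $\eta\in L^{2}(e^{-Cp})$, then $h=\iota h'$ for some $h'$ with coefficients in $\PW$.
\item[(ii)] If $\Omega=B(z_{0},r)$, $r\leq1$, and $\eta\in L^{2}(\Omega)$, then $h=\iota h'$ for some holomorphic $h'$ with $\|h'\|_{L^{2}}\leq e^{Cp(z_{0})}\|\eta\|_{L^{2}}$. Here $C$ depends only on the $G_{j}$.
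\end{enumerate}
\end{lemma}
\begin{proof}
If the highest component $\eta_{q}$ has $q\geq1$, it is $\db$-closed. Solve $\db u=\eta_{q}$ by \eqref{eq:hormander}, with the origin moved to $z_{0}$ in case (ii). Replace $\eta$ by $\eta+\nabla u=\eta-\eta_{q}+\iota u$. After at most $n$ steps only the component of degree $0$ remains, and it is holomorphic.
\end{proof}

\subsection{Algebraic sets}\label{sub:alg}
The degree of an affine algebraic set is the sum of the degrees of its irreducible components. We use three standard facts \cite{Heintz}. A set defined by $N$ polynomials of degree at most $\Delta$ has degree at most $\Delta^{N}$. Passing to the closure of a linear image, or intersecting with an affine subspace, does not increase the degree. A proper algebraic subset of degree at most $\Delta$ lies in the zero set of a non-zero polynomial of degree at most $\Delta$.

\begin{lemma}\label{lem:tube}
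Let $Q\not\equiv0$ be a polynomial on $\C^{m}$ of degree at most $\Delta$, where $\Delta\geq1$. The set of those $t\in[-T,T]^{m}$ for which $Q$ has a zero in $D(t,\delta)$ has measure at most $C_{m,T}\Delta^{m+2}\delta$.
\end{lemma}
\begin{proof}
Put $\eta=2m\delta$. Let $q=\partial^{\alpha}Q\not\equiv0$. On almost every line parallel to the $i$th axis, $q$ is a non-zero polynomial, and $\eta|\partial_{i}q|\geq|q|$ can hold only within distance $\Delta\eta$ of one of its roots. Remove these points for all $\alpha$ and $i$. They form a set whose measure obeys the stated bound. At any remaining point $t$ we have $Q(t)\neq0$ and $|\partial^{\alpha}Q(t)|\leq\eta^{-|\alpha|}|Q(t)|$ for all $\alpha$. By Taylor's formula, $|Q(s)-Q(t)|\leq(e^{1/2}-1)|Q(t)|<|Q(t)|$ for $s\in D(t,\delta)$.
\end{proof}

\section{Analytic families of kernels}\label{sec:families}

\begin{definition}
An \emph{analytic family} is an entire function $F(t,z)$ on $\C^{k}\times\C^{n}$ for which there is a non-decreasing function $a\geq1$ such that, for every $T$ and some $C=C(T)$,
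\begin{equation}\label{eq:family}
|F(t,z)|\leq C(1+|z|)^{C}\exp\big(a(T)(|\im z|+\|\im t\|\,|z|)\big),\qquad \|t\|\leq T.
\end{equation}
Its \emph{members} are the distributions $\mu_{t}\in\mathcal{E}'(\R^{n})$, $t\in\R^{k}$, with $\hat\mu_{t}=F(t,\cdot)$.
\end{definition}

\begin{example}\label{ex:families}
Let $\varphi\in\mathcal{E}'(\R^{n})$ and let $A(t)$ be an entire matrix function that is real on $\R^{k}$. Then $\hat\varphi(A(t)z)$ is an analytic family. This covers rotations and dilations. For $\hat\varphi(tz)$ one has $\mu_{y}=\varphi_{y}$ when $y>0$, and $\mu_{0}=\hat\varphi(0)\delta$. If $\varphi$ is supported in the closed unit ball, one may take $a(T)=\max(1,T)$ for this family.
\end{example}

Throughout this section we fix analytic families $F_{1},\dots,F_{N}$ with a common function $a$, a real point $\bt=(t_{1},\dots,t_{N})\in(\R^{k})^{N}$, and integers $\omega\geq4$ and $d_{0}\geq1$. Set
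$$
\Pi(z,d)=\prod_{j=1}^{N}\ \max_{t\in D(t_{j},d^{-\omega})}|F_{j}(t,z)|.
$$
Let $d(z)$ be the least integer $d$ such that
\begin{equation}\label{eq:d}
d\geq\max(d_{0},|z|)\qquad\mbox{and}\qquad\Pi(z,d)\geq e^{-d}.
\end{equation}
Put $\Pi_{\ast}(z)=\Pi(z,d(z))$, and $\Pi_{\ast}(z)=0$ if there is no such integer. We call an entire function $g\not\equiv0$ \emph{subordinate} to the families if, for some $T\geq1$,
\begin{equation}\label{eq:sub}
|g(z)|\leq\max_{t\in[-T,T]^{k}}|F_{j}(t,z)|,\qquad z\in\C^{n},\quad j=1,\dots,N.
\end{equation}
In that case $g$ has type $a(T)$.

The next proposition says that a fixed power of $g$ can be approximated by functions that are small wherever $\Pi_{\ast}$ is. No genericity of $\bt$ is needed for it.

\begin{proposition}\label{prop:approx}
Let $g$ satisfy \eqref{eq:sub} with $T\geq\|\bt\|$. Let $\kappa\geq1$ and $\nu\geq\kappa(N+2)+3$ be integers. Then there is a sequence of entire functions $H_{W}$ that converges to $g^{\nu}$ in a norm \eqref{eq:norm} as $W\to\infty$, and such that, for each $W$,
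\begin{equation}\label{eq:approx}
\int|H_{W}|^{2}\,\Pi_{\ast}^{-2\kappa}e^{-2L|\im z|}(1+|z|^{2})^{-2}<\infty.
\end{equation}
The number $L$ depends only on $n,N,T,\omega,\kappa,\nu$, and the function $a$.
\end{proposition}

We first construct the weight. Smoothing plurisubharmonic functions with a variable radius is a familiar device, see e.g. \cite{Kiselman}. Here the radius will depend on the smoothed function itself.

\begin{lemma}\label{lem:weight}
Let $g$ and $T$ be as in Proposition \ref{prop:approx}. There is $b\geq2$, depending only on $N,T,\omega$, and the function $a$, with the following property. For every sufficiently large $W$, setting
$$
\Phi(z)=W+b|\im z|+b\sqrt{W|z|},
$$
one can find a plurisubharmonic function $Y$ on $\C^{n}$ such that:
\begin{enumerate}
\item[(i)] $Y\leq2\Phi$.
\item[(ii)] $e^{Y}\leq C_{W}e^{\Phi}\Pi_{\ast}$.
\item[(iii)] $Y(z)\geq N\log|g(z)|$ whenever $\Phi(z)\leq2W$ and $|g(z)|\geq e^{-W}/2$.
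\end{enumerate}
\end{lemma}
\begin{proof}
Consider
$$
U(z,s)=\sum_{j=1}^{N}\log\max_{t\in D(t_{j},e^{s})}|F_{j}(t,z)|.
$$
The function $e^{U}$ is continuous. Writing $t=t_{j}+e^{w}v$ with $\|v\|\leq1$, we see that $U(z,\operatorname{Re}w)$ is plurisubharmonic in $(z,w)$. It is convex and non-decreasing in $s$. Put $\omega'=2\omega+1$ and
$$
s(\lambda)=\log(2T)+\omega'\log\frac{(N+3)W}{\lambda},\qquad\lambda>0.
$$
Let $T_{1}=2Te^{2\omega'}(2N+6)^{\omega'}$, $a_{1}=a(T+T_{1})$, and $b=6Na_{1}T_{1}$. The radius $\exp(s(\Phi/2)+2\omega')$ is at most $T_{1}W/\Phi\leq T_{1}$. Hence \eqref{eq:family} gives, for large $W$ and all $z$,
\begin{equation}\label{eq:upper}
U\big(z,s(\Phi/2)+2\omega'\big)\leq Na_{1}|\im z|+\frac{Na_{1}T_{1}}{b}\sqrt{W|z|}+C\log(2+|z|)\leq\frac{\Phi}{3}.
\end{equation}

Suppose that $U(z,\cdot)\not\equiv-\infty$. The function
$$
\Gamma_{z}(\lambda)=\lambda+U(z,s(\lambda))-\Phi(z)
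$$
is convex, and it is negative at $\Phi(z)/2$ by \eqref{eq:upper}. It tends to $\infty$ with $\lambda$, because $U(z,\cdot)$ has an affine minorant. It therefore has exactly one zero $\lambda(z)>\Phi(z)/2$, and it changes sign there. Put $\lambda(z)=\infty$ if $U(z,\cdot)\equiv-\infty$. The change of sign and the continuity of $e^{U}$ show that $\lambda:\C^{n}\to(0,\infty]$ is continuous. We define
$$
Y=2\Phi-\lambda,
$$
so that (i) holds.

Let us prove the sub-mean value inequality at a point $z_{0}$ where $\lambda_{0}=\lambda(z_{0})$ is finite. Put $s_{0}=s(\lambda_{0})$. By \eqref{eq:upper} and the definition of $\lambda_{0}$, we have $U(z_{0},s_{0}+2\omega')-U(z_{0},s_{0})\leq\lambda_{0}$. By convexity, the slope of $U(z_{0},\cdot)$ to the left of $s_{0}$ is at most $\lambda_{0}/(2\omega')$. Moreover, $s_{0}-s(\ell)\leq\omega'(\ell-\lambda_{0})/\lambda_{0}$. Therefore
\begin{equation}\label{eq:slope}
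\Gamma_{z_{0}}(\ell)\geq(\ell-\lambda_{0})/2,\qquad\ell\geq\lambda_{0}.
\end{equation}
Take a closed disc with center $z_{0}$ in a complex line, so small that $\lambda$ is finite on it. Let $\tilde\Phi$ and $\tilde\lambda$ be the harmonic functions on the disc with the boundary values of $\Phi$ and $\lambda$. Since $\Phi$ is plurisubharmonic, $\Phi(z_{0})\leq\tilde\Phi(z_{0})$. The convex function $s$ is a supremum of affine functions, so
$$
\tilde\lambda(z)+U\big(z,s(\tilde\lambda(z))\big)-\tilde\Phi(z)
$$
is subharmonic on the disc. It vanishes on the boundary, whence $\Gamma_{z_{0}}(\tilde\lambda(z_{0}))\leq\tilde\Phi(z_{0})-\Phi(z_{0})$. It follows that
$$
\tilde\lambda(z_{0})-\lambda_{0}\leq2\big(\tilde\Phi(z_{0})-\Phi(z_{0})\big),
$$
by \eqref{eq:slope} if the left side is positive, and trivially otherwise. This says that $Y(z_{0})$ does not exceed the mean of $Y$ over the boundary circle. Thus $Y$ is plurisubharmonic.

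To prove (ii), let $\lambda(z)<\infty$, $\ell=\lambda(z)+\ell_{0}$, and $d=\lceil\ell^{2}\rceil$. We have $d\geq|z|$ because $\ell\geq\Phi(z)/2$. If the constant $\ell_{0}=\ell_{0}(W)$ is large, then $d\geq d_{0}$ and, since $\omega'>2\omega$, also $d^{-\omega}\geq e^{s(\ell)}$. From $\Gamma_{z}(\ell)\geq0$ we get $\Pi(z,d)\geq e^{\Phi(z)-\ell}\geq e^{-d}$. Hence $d(z)\leq d$, and
$$
\Pi_{\ast}(z)\geq\Pi(z,d)\geq e^{Y(z)-\Phi(z)-\ell_{0}}.
$$

Finally, let $z$ be as in (iii). By \eqref{eq:sub}, $U(z,\log(2T))\geq N\log|g(z)|\geq-(N+1)W$ for large $W$. So $\Gamma_{z}((N+3)W)\geq0$. This gives $\lambda(z)\leq(N+3)W$, that is, $s(\lambda(z))\geq\log(2T)$. Consequently $Y(z)=\Phi(z)+U(z,s(\lambda(z)))\geq N\log|g(z)|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Choose $\varepsilon>0$ with $b(\varepsilon+\sqrt{\varepsilon})=1$, so that $\Phi\leq2W$ for $|z|\leq\varepsilon W$. Put $\beta=\max(2\kappa b,(2\kappa+3)\sqrt{2/\varepsilon})$.

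We need a multiplier. Take an even Gevrey test function $\vartheta\geq0$ with integral $1$, supported in the unit ball, such that $|\hat\vartheta(z)|\leq Ce^{|\im z|-\sqrt{|z|}}$. We have $|\hat\vartheta(z)|e^{-2|\im z|}<1$ for $z\neq0$. Hence this quantity is at most $e^{-c\sqrt{|z|}}$ for $|z|\geq\beta^{-2}$, with some $c>0$. Fix an integer $l\geq\beta/c$ and put $L_{0}=2l$. For integers $W$, the function $\Theta_{W}(z)=\hat\vartheta(z/W)^{lW}$ satisfies
\begin{equation}\label{eq:mult}
|\Theta_{W}(z)|\leq e^{L_{0}|\im z|}\min\big(1,e^{W-\beta\sqrt{W|z|}}\big).
\end{equation}
Also $\Theta_{W}\to1$ pointwise, since $\hat\vartheta(z)=1+O(|z|^{2})$.

Let $\theta$ be smooth, with $0\leq\theta\leq1$, $\theta=1$ on $(-\infty,1/2]$, and $\theta=0$ on $[1,\infty)$. Set
$$
\chi(z)=\theta\Big(\frac{|z|}{\varepsilon W}\Big)\big(1-\theta(e^{W}|g(z)|)\big),\qquad \alpha=g^{\nu}\Theta_{W}\db\chi,\qquad\phi=2\kappa Y+2L_{1}|\im z|,
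$$
where $L_{1}=L_{0}+\nu a(T)$. Lemma \ref{lem:weight}(iii) applies on the support of $\chi$, so
$$
|\alpha|e^{-\phi/2}\leq|g|^{\nu-\kappa N}|\Theta_{W}|\,|\db\chi|\,e^{-L_{1}|\im z|}\leq CW^{C}e^{-(2\kappa+2)W}.
$$
Here is why the last inequality holds. When the derivative falls on the first factor of $\chi$, we have $|z|\geq\varepsilon W/2$, and the gain comes from \eqref{eq:mult}. When it falls on the second factor, it costs $Ce^{W}|\partial g|$, while $|g|\leq e^{-W}$ and $\nu-\kappa N\geq2\kappa+3$. By \eqref{eq:hormander} there is $u$ with $\db u=\alpha$ and
\begin{equation}\label{eq:u}
\int|u|^{2}e^{-\phi}(1+|z|^{2})^{-2}\leq CW^{C}e^{-(4\kappa+4)W}.
\end{equation}
The function $H_{W}=\Theta_{W}(\chi g^{\nu}\Theta_{W}-u)$ is entire. With $L=L_{1}+L_{0}+2\kappa b$, the bound \eqref{eq:mult} yields
\begin{equation}\label{eq:absorb}
|\Theta_{W}|e^{2\kappa\Phi-L|\im z|}\leq e^{(2\kappa+1)W-L_{1}|\im z|}.
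\end{equation}
By \eqref{eq:u}, \eqref{eq:absorb}, and Lemma \ref{lem:weight}(i),
$$
\int|\Theta_{W}u|^{2}e^{-2L|\im z|}(1+|z|^{2})^{-2}\leq CW^{C}e^{-2W}\to0.
$$
On the other hand, $\chi g^{\nu}\Theta_{W}^{2}\to g^{\nu}$ in a norm \eqref{eq:norm}, by dominated convergence. Thus $H_{W}\to g^{\nu}$. Lemma \ref{lem:weight}(ii) and \eqref{eq:absorb} give
$$
|H_{W}|\,\Pi_{\ast}^{-\kappa}e^{-L|\im z|}\leq C_{W}|\chi g^{\nu}\Theta_{W}-u|\,e^{-\phi/2}.
$$
Since $\phi$ is bounded below on the compact support of $\chi$, this and \eqref{eq:u} prove \eqref{eq:approx}.
\end{proof}

\section{Ideals generated by $n+1$ generic members}\label{sec:generic}

We keep the notation of Section \ref{sec:families}. Our next task is to compare $\Pi_{\ast}$ with the length of the vector
$$
\bF(z)=(F_{1}(t_{1},z),\dots,F_{N}(t_{N},z)).
$$
Let $F_{j,d}(t,z)$ be the Taylor polynomial of $F_{j}$ at the origin, of total degree at most $d^{3}$. Put $\delta_{d}=2d^{3-\omega}$ and
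\begin{align*}
S_{d}(\bt)=\big\{z:\ &|z|\leq d\mbox{ and, for every }j,\\
&F_{j,d}(\cdot,z)\not\equiv0\mbox{ and }F_{j,d}(\cdot,z)\mbox{ has a zero in }D(t_{j},\delta_{d})\big\}.
\end{align*}

\begin{lemma}\label{lem:compare}
Let $\|\bt\|\leq T$ and let $d_{0}$ be sufficiently large. If $d$ satisfies \eqref{eq:d} and $z\notin S_{d}(\bt)$, then
\begin{equation}\label{eq:compare}
\Pi(z,d)\leq C(1+|z|)^{C}e^{Na(T+1)|\im z|}\,|\bF(z)|,
\end{equation}
with $C$ independent of $z$ and $d$.
\end{lemma}
\begin{proof}
We have $|F_{j}|\leq e^{Cd}$ for $\|t\|\leq2(T+1)$ and $|z|\leq2d$. By Cauchy's inequalities, $|F_{j}-F_{j,d}|\leq e^{-d^{2}}$ for $\|t\|\leq T+1$, $|z|\leq d$, and large $d$. For some $j$, the polynomial $F_{j,d}(\cdot,z)$ either vanishes identically or has no zero in $D(t_{j},\delta_{d})$. Factoring it on the complex lines through $t_{j}$, we obtain
$$
|F_{j,d}(t,z)|\leq\Big(1+\frac{1}{2d^{3}}\Big)^{d^{3}}|F_{j,d}(t_{j},z)|\leq2|F_{j,d}(t_{j},z)|,\qquad t\in D(t_{j},d^{-\omega}).
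$$
The $j$th factor of $\Pi(z,d)$ is thus at most $2|\bF(z)|+3e^{-d^{2}}$. Estimate the other factors by \eqref{eq:family}, noting that $d^{-\omega}|z|\leq1$. This gives \eqref{eq:compare} up to an additive error $e^{Cd-d^{2}}$. For large $d$ the error is at most $\Pi(z,d)/2$, by \eqref{eq:d}.
\end{proof}

\begin{theorem}\label{th:ideal}
Let $F_{1},\dots,F_{n+1}$ be analytic families with $k$ parameters, and put $m=k(n+1)$ and $\nu=(n+3)^{2}$. There is a set $\mathcal{N}\subset\R^{m}$ of Hausdorff dimension at most $m-1$ such that, for $\bt\notin\mathcal{N}$ and every subordinate function $g$, the power $g^{\nu}$ is a limit in $\PW$ of functions
$$
\sum_{j=1}^{n+1}A_{j}(z)F_{j}(t_{j},z),\qquad A_{j}\in\PW.
$$
For almost every $\bt$, the type of the $A_{j}$ can be bounded in terms of $n$, $k$, the function $a$, and any $T\geq\|\bt\|$ for which \eqref{eq:sub} holds.
\end{theorem}
\begin{proof}
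Fix $\omega$ and $d$. Let $X$ be the set of $(z,\bs)\in\C^{n}\times(\C^{k})^{n+1}$ such that $F_{j,d}(\cdot,z)\not\equiv0$ and $F_{j,d}(s_{j},z)=0$ for all $j$. Its fibers over $z$ have dimension at most $(n+1)(k-1)$, so $\dim X\leq m-1$. It is Zariski open in the set defined by the $n+1$ equations. Its closure is therefore a union of components of that set and has degree at most $d^{3(n+1)}$. By Subsection \ref{sub:alg}, there is a non-zero polynomial $Q(\bs)$ of degree at most $d^{3(n+1)}$ that vanishes on $X$.

If $S_{d}(\bt)\neq\emptyset$, then $Q$ has a zero in $D(\bt,\delta_{d})$. Apply Lemma \ref{lem:tube} with $\delta=2\delta_{d}$. It shows that the points $\bt$ of this kind in a fixed bounded set meet at most $Cd^{\gamma_{0}}\delta_{d}^{1-m}$ cubes of a grid of mesh $\delta_{d}$, where $\gamma_{0}=3(n+1)(m+2)$. Let $\mathcal{N}_{\omega}$ be the set of those $\bt$ for which $S_{d}(\bt)\neq\emptyset$ for infinitely many $d$. Summing over $d$, we find that its Hausdorff dimension is at most
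$$
m-1+\frac{\gamma_{0}+1}{\omega-3}.
$$
We take $\mathcal{N}=\bigcap_{\omega}\mathcal{N}_{\omega}$.

Let $\bt\notin\mathcal{N}_{\omega}$. If $d_{0}$ is large, then $S_{d}(\bt)=\emptyset$ for $d\geq d_{0}$, and so $\Pi_{\ast}$ is everywhere bounded by the right side of \eqref{eq:compare}. Proposition \ref{prop:approx} applies with $N=n+1$ and $\kappa=n+2$, since $\nu\geq(n+2)(n+3)+3$. It provides $H_{W}\to g^{\nu}$ with
$$
\int|H_{W}|^{2}|\bF|^{-2(n+2)}e^{-2L'|\im z|}(1+|z|^{2})^{-C}<\infty,\qquad L'=L+\kappa Na(T+1).
$$
By Skoda's theorem, $H_{W}=\sum A_{j}F_{j}(t_{j},\cdot)$ with $A_{j}$ of type $L'+Na(T)$. For the last assertion take $\omega=\gamma_{0}+5$, for which $\mathcal{N}_{\omega}$ is a null set.
\end{proof}

Kronecker's classical theorem says that every ideal of polynomials in $n$ variables has the same radical as an ideal with $n+1$ generators. We obtain an analog for convolution equations.

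\begin{corollary}\label{cor:kronecker}
Let $(\mu_{t})_{t\in\R^{k}}$ be the members of an analytic family and let $\nu=(n+3)^{2}$. For all $(t_{1},\dots,t_{n+1})$ outside a set of Hausdorff dimension at most $k(n+1)-1$, every $f\in\mathcal{D}'(\R^{n})$ with $f\ast\mu_{t_{1}}=\dots=f\ast\mu_{t_{n+1}}=0$ satisfies
\begin{equation}\label{eq:power}
f\ast\mu_{\tau_{1}}\ast\dots\ast\mu_{\tau_{\nu}}=0\qquad\mbox{for all }\tau_{1},\dots,\tau_{\nu}\in\R^{k}.
\end{equation}
In particular, if no non-zero distribution is annihilated by all the members, then none is annihilated by these $n+1$ members.
\end{corollary}
\begin{proof}
Take $F_{j}=F$ in Theorem \ref{th:ideal}. By polarization, $\prod_{i}\hat\mu_{\tau_{i}}$ is a linear combination of the $\nu$th powers of the functions $\nu^{-1}\sum_{i}\pm\hat\mu_{\tau_{i}}$, each of which is zero or subordinate. This proves \eqref{eq:power}. Under the additional hypothesis, the factors in \eqref{eq:power} can be removed one at a time.
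\end{proof}

Recall that a bounded measurable set $K\subset\R^{n}$, $n\geq2$, has the \emph{Pompeiu property} if $f=0$ is the only continuous function with zero integral over all the sets $x+AK$, where $x\in\R^{n}$ and $A\in SO(n)$. These sets were characterized in \cite{BST}.

\begin{corollary}\label{cor:pompeiu}
Let $K$ have the Pompeiu property. Then, for almost all $(A_{1},\dots,A_{n+1})\in SO(n)^{n+1}$, a continuous function with zero integral over all translates of $A_{1}K,\dots,A_{n+1}K$ vanishes identically.
\end{corollary}
\begin{proof}
Apply Corollary \ref{cor:kronecker} to the indicator functions of the sets $-\exp(t)K$, $t\in\mathfrak{so}(n)$. Its additional hypothesis holds by regularization. The exponential map is smooth and surjective, and it acts between manifolds of the same dimension. It therefore takes the exceptional set to a null set.
\end{proof}

\section{Tauberian theorems for regularizing transforms}\label{sec:tauber}

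We now specialize to the dilations of one kernel $\varphi\in\mathcal{E}'(\R^{n})$. For each fixed $y$, the transform $M^{f}_{\varphi}(\cdot,y)$ is a distribution on $\R^{n}$.

\subsection{Kernels with non-zero mean}

\begin{theorem}\label{th:scales}
Let $\varphi\in\mathcal{E}'(\R^{n})$ satisfy $\hat\varphi(0)\neq0$.
\begin{enumerate}
\item[(i)] For all $(y_{1},\dots,y_{n+1})\in\R_{+}^{n+1}$ outside a set of Hausdorff dimension at most $n$, the only $f\in\mathcal{D}'(\R^{n})$ with $M^{f}_{\varphi}(\cdot,y_{j})=0$ for $j=1,\dots,n+1$ is $f=0$.
\item[(ii)] Let $\operatorname{supp}\varphi\subseteq\overline{B(0,r)}$, $r>0$. For almost all $(y_{1},\dots,y_{n+1})$, if these $n+1$ transforms vanish on a ball $B(x_{0},c_{n}r\max_{j}y_{j})$, then $f$ vanishes near $x_{0}$. The constant $c_{n}$ depends only on $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The constant $g=\hat\varphi(0)$ is subordinate to $\hat\varphi(tz)$, with any $T$. By Theorem \ref{th:ideal}, $\delta$ is a limit in $\mathcal{E}'(\R^{n})$ of sums $\sum_{j}\alpha_{j}\ast\varphi_{y_{j}}$ with $\alpha_{j}\in\mathcal{E}'(\R^{n})$. This proves (i).

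For (ii), replace $\varphi$ by $\varphi_{1/r}$ and $y_{j}$ by $ry_{j}$, and then rescale the space by a power of $2$. We may thus assume that $r=1$ and $1/2<\max_{j}y_{j}\leq1$. By Example \ref{ex:families} and the last assertion of Theorem \ref{th:ideal}, all the $\alpha_{j}$ are supported in a ball $\overline{B(0,L_{n})}$. One may take $c_{n}=2(L_{n}+1)$.
\end{proof}

\begin{example}[\emph{Optimality}]
Let $\varphi=\psi\otimes\dots\otimes\psi$, where $\psi\in\mathcal{E}'(\R)$, $\hat\psi(0)\neq0$, and $\hat\psi(\zeta)=0$ for some $\zeta\in\C$. The indicator of a cube is of this form. For any $n$ scales, the function $f(x)=\exp(i\zeta\sum_{j}x_{j}/y_{j})$ satisfies \eqref{eq:intro}. So $n$ scales never suffice. Moreover, the exceptional set in Theorem \ref{th:scales}(i) contains all tuples with $y_{1}=y_{2}$, and hence has dimension exactly $n$.
\end{example}

We turn to vector-valued distributions. Let $X$ be a Hausdorff locally convex space, and let $\mathcal{D}'(\R^{n},X)$ be the space of continuous linear maps $\mathcal{D}(\R^{n})\to X$. Convergence below means convergence on each test function.

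\begin{theorem}\label{th:tauber}
Let $\varphi$ and $y_{1},\dots,y_{n+1}$ be as in Theorem \ref{th:scales}(i).
\begin{enumerate}
\item[(i)] Let $E$ be a closed subspace of $X$. A distribution $\mathbf{f}\in\mathcal{D}'(\R^{n},X)$ takes values in $E$ if and only if the $n+1$ distributions $M^{\mathbf{f}}_{\varphi}(\cdot,y_{j})$ do.
\item[(ii)] Let $X$ be complete. An equicontinuous net $(\mathbf{f}_{\lambda})$ in $\mathcal{D}'(\R^{n},X)$ converges if and only if the $n+1$ nets $M^{\mathbf{f}_{\lambda}}_{\varphi}(\cdot,y_{j})$ converge.
\end{enumerate}
\end{theorem}
\begin{proof}
Necessity is clear. Write $\check\varphi(x)=\varphi(-x)$, and let $V$ be the span of the functions $\check\varphi_{y_{j}}\ast\rho$ with $\rho\in\mathcal{D}(\R^{n})$. By Theorem \ref{th:scales} and the Hahn-Banach theorem, $V$ is dense in $\mathcal{D}(\R^{n})$. The hypothesis in (i) says that $\mathbf{f}$ maps $V$ into $E$, and the one in (ii) says that the net converges on $V$. The conclusions follow by continuity and by equicontinuity, respectively.
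\end{proof}

Applied to $\mathbf{f}_{\lambda}=\mathbf{f}(\lambda\,\cdot)/c(\lambda)$, part (ii) is a Tauberian theorem for quasiasymptotics in $\mathcal{D}'$ that involves only the $n+1$ quotients $M^{\mathbf{f}}_{\varphi}(\lambda x,\lambda y_{j})/c(\lambda)$. In the class estimates of \cite{DZ,PV}, the space $E$ is a Banach space that is merely continuously included in $X$. With finitely many scales, closedness cannot be omitted.

\begin{example}
Let $\varphi\in\mathcal{D}(\R^{n})$, $X=\C^{\mathbb{N}}$, and $E=\ell^{\infty}$. Given finitely many scales, choose $\xi_{l}\in\R^{n}$ with $|\xi_{l}|\geq2$ and $|\xi_{l}|^{l}\max_{j}|\hat\varphi(y_{j}\xi_{l})|\leq2^{-l}$. Put $\mathbf{f}(x)=(|\xi_{l}|^{l}e^{i\xi_{l}\cdot x})_{l}$. Each $M^{\mathbf{f}}_{\varphi}(\cdot,y_{j})$ is a bounded continuous $E$-valued function. If $\mathbf{f}$ were $E$-valued, its components would be equicontinuous. Testing them on $\rho(x)e^{-i\xi_{l}\cdot x}$, with a fixed test function $\rho$ of integral $1$, would give $|\xi_{l}|^{l}\leq C|\xi_{l}|^{C}$ for all $l$, which is false.
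\end{example}

\subsection{Arbitrary kernels}
Write $\hat\varphi=\sum_{q}P_{q}$, where $P_{q}$ is a homogeneous polynomial of degree $q$. Let $I_{\varphi}$ be the polynomial ideal generated by the $P_{q}$, as in \cite{DZ,PV}. Zalcman \cite{Z73} proved, for measures, that the vanishing of $M^{f}_{\varphi}$ at all scales is equivalent to the system
\begin{equation}\label{eq:PDE}
P_{q}(-i\partial)f=0,\qquad q=0,1,2,\dots.
\end{equation}
There are finitely many degrees $q$ for which $P_{q}$ is not in the ideal generated by its predecessors. We denote them by $q_{1}<\dots<q_{k}$.

\begin{theorem}\label{th:meanzero}
Let $0\neq\varphi\in\mathcal{E}'(\R^{n})$.
\begin{enumerate}
\item[(i)] Suppose that $\hat\varphi$ does not vanish identically on any complex line through the origin. Then, for $N=n+1$ and all scales outside a set of Hausdorff dimension at most $n$, the solutions $f\in\mathcal{D}'(\R^{n})$ of \eqref{eq:intro} are polynomials of bounded degree. If $\hat\varphi$ vanishes on such a line, no set of scales has this property.
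\item[(ii)] For $N=k(n+1)$ and almost all scales, the systems \eqref{eq:intro} and \eqref{eq:PDE} have the same solutions in $\mathcal{D}'(\R^{n})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathfrak{m}$ be the ideal of polynomials vanishing at the origin.

(i) Apply Corollary \ref{cor:kronecker} to $\hat\varphi(tz)$, and differentiate \eqref{eq:power} with respect to the $\tau_{i}$ at $0$. We get $Q(-i\partial)f=0$ for all $Q\in I_{\varphi}^{\nu}$. The hypothesis means that the $P_{q}$ have no common zero in $\C^{n}\setminus\{0\}$. By the Nullstellensatz, $\mathfrak{m}^{l}\subseteq I_{\varphi}$ for some $l$. So all derivatives of $f$ of order $l\nu$ vanish. Conversely, if $\hat\varphi$ vanishes on the line $\C z$, then $e^{iz\cdot x}$ is annihilated at every scale.

(ii) By homogeneity, $P_{q}\in\mathfrak{m}I_{\varphi}$ unless $q$ is one of the $q_{i}$. Finitely generated ideals of entire functions are closed. Hence $\hat\varphi-\sum_{i}P_{q_{i}}$ is a combination of the polynomials $z_{l}P_{q_{i}}$ with entire coefficients. By the division theorem with bounds \cite[Thm. 7.6.11]{Hbook}, if such a combination of polynomials belongs to $\PW$, then its coefficients can be chosen in $\PW$. Thus
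$$
\hat\varphi=\sum_{i=1}^{k}P_{q_{i}}G_{i},\qquad G_{i}\in\PW,\quad G_{i}(0)=1.
$$
This shows that \eqref{eq:PDE} implies \eqref{eq:intro}.

For the converse, consider the analytic family
$$
F(t,z)=\det\big(t_{l}^{q_{i}}G_{i}(t_{l}z)\big)_{l,i=1}^{k},\qquad t\in\C^{k}.
$$
As $\varepsilon\to0$, the function $\varepsilon^{-(q_{1}+\dots+q_{k})}F(\varepsilon t,z)=F(t,\varepsilon z)$ tends in $\PW$ to the constant $\det(t_{l}^{q_{i}})$, which is non-zero for suitable real $t$. Hence no non-zero distribution is annihilated by all members of $F$. By Cramer's rule, $F(t,z)P_{q_{i}}(z)$ lies in the ideal generated by $\hat\varphi(t_{1}z),\dots,\hat\varphi(t_{k}z)$. Split the $N$ scales into $n+1$ groups of $k$. If $f$ solves \eqref{eq:intro}, then $P_{q_{i}}(-i\partial)f$ is annihilated by the $n+1$ corresponding members of $F$. For almost all scales it vanishes, by Corollary \ref{cor:kronecker}.
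\end{proof}

In the absence of growth conditions, the rays in the non-degenerateness condition of \cite{PV2014,PV} must therefore be replaced by complex lines.

\section{Spectral synthesis for generically dilated systems}\label{sec:synthesis}

A system of at most $n$ equations usually has many solutions. We now show that, for generic scales, they are all limits of exponential polynomial solutions.

\begin{theorem}\label{th:synthesis}
Let $\varphi_{1},\dots,\varphi_{N}\in\mathcal{E}'(\R^{n})$ satisfy $\hat\varphi_{j}(0)\neq0$. For almost every $(y_{1},\dots,y_{N})\in\R_{+}^{N}$ the following statements hold:
\begin{enumerate}
\item[(i)] The closed ideal of $\PW$ generated by the functions $\hat\varphi_{j}(y_{j}z)$ contains every $G\in\PW$ whose germ at each point of $\C^{n}$ belongs to the ideal generated by their germs.
\item[(ii)] The exponential polynomial solutions of \eqref{eq:system} are dense in the space of all its solutions, both in $C^{\infty}(\R^{n})$ and in $\mathcal{D}'(\R^{n})$.
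\end{enumerate}
\end{theorem}

The condition on the means does not exclude the counterexamples to spectral synthesis. Any finite system of non-zero kernels satisfies it after multiplication by a suitable exponential $e^{c\cdot x}$, and this operation does not affect synthesis.

Statement (ii) follows from (i) by the usual duality \cite{Malgrange}. Indeed, if $(f\ast\mu)(0)=0$ for all exponential polynomial solutions $f$, then the germs of $\hat\mu$ satisfy the condition in (i). By (i), $f\ast\mu=0$ for every solution, and the Hahn-Banach theorem applies. If $N>n$, statement (i) follows from Theorem \ref{th:ideal} with a constant $g$. From now on we assume that
$$
N\leq n,\qquad \hat\varphi_{j}(0)=1,\qquad F_{j}(t,z)=\hat\varphi_{j}(tz),
$$
and we write $\bt$ for the vector of scales. We shall show that $H_{W}^{N}G$ belongs to the ideal itself, for the functions $H_{W}\to1$ of Proposition \ref{prop:approx}.

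\subsection{The size of the sets $S_{d}$}
These sets need no longer be empty, but they are as thin as varieties of codimension $N$.

\begin{lemma}\label{lem:cover}
There is an integer $\gamma\geq1$, depending only on $n$, with the following property. For every $\omega\geq4$, almost every $\bt\in\R^{N}$, all sufficiently large $d$, and all $\rho\in[\delta_{d}^{1/(4N)},1]$, the set $S_{d}(\bt)$ can be covered by $d^{\gamma}\rho^{-2(n-N)}$ balls of radius $\rho$.
\end{lemma}
\begin{proof}
Let $\bt$ range over a fixed cube. Put $\delta=\delta_{d}$, $\Delta=d^{3N}$, and
$$
Z_{\bs}=\{z:\ F_{j,d}(s_{j},z)=0,\ j=1,\dots,N\},\qquad\bs\in\C^{N}.
$$
The exponents $\gamma_{i}$ below depend only on $n$. For a coordinate projection $\pi:\C^{n}\to\C^{n-N}$ and $w\in\C^{n-N}$, let $\Sigma$ be the set of $z\in\pi^{-1}(w)$ with $|z|\leq2d$ that lie in $Z_{\bs}$ for some $\bs\in D(\bt,\delta)$. Let $v_{\pi}(w,\bt)$ be the volume of the $\rho$-neighborhood of $\Sigma$ in $\pi^{-1}(w)$. We claim that
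\begin{equation}\label{eq:fiber}
\int v_{\pi}(w,\bt)\,d\bt\leq Cd^{\gamma_{1}}\rho^{2N},
\end{equation}
uniformly in $w$.

Since $F_{j,d}(0,z)=1$, the algebraic set $\{(z,\bs):\pi z=w,\ z\in Z_{\bs}\}$ has finite fibers over $z$. It has dimension at most $N$ and degree at most $\Delta$. So, for each of the $N$ coordinates $\zeta$ on $\pi^{-1}(w)$, some non-zero squarefree polynomial $Q(\zeta,\bs)$ of degree at most $\Delta$ vanishes on it. Pick $\zeta_{+}\in[d,2d]$ and $\zeta_{-}\in[-2d,-d]$ with $Q(\zeta_{\pm},\cdot)\not\equiv0$. Let $q(\bs)$ be the product, over the $N$ coordinates, of
$$
Q(\zeta_{+},\bs)\,Q(\zeta_{-},\bs)\operatorname{Res}_{\zeta}(Q,\partial_{\zeta}Q),
$$
where the resultant is omitted if $Q$ does not involve $\zeta$. Then $q\not\equiv0$ and $\deg q\leq4N\Delta^{2}$. By Lemma \ref{lem:tube}, $q$ has no zero in $D(\bt,\sqrt\delta)$ unless $\bt$ lies in a set of measure at most $Cd^{\gamma_{2}}\sqrt\delta\leq Cd^{\gamma_{2}}\rho^{2N}$. On that set we use the trivial bound $v_{\pi}\leq Cd^{2N}$.

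For any other $\bt$, the roots of each $Q(\cdot,\bs)$ are at most $\Delta$ holomorphic functions $\zeta(\bs)$ on $D(\bt,\sqrt\delta)$, and they omit the values $\zeta_{\pm}$. Suppose that $|\zeta(\bs)|\leq2d$ at some $\bs\in D(\bt,\delta)$. By Schottky's theorem on the lines through $\bs$, this root is bounded by $Cd$ on $D(\bs,\sqrt\delta/4)$. Hence $|\zeta(\bs)-\zeta(\bt)|\leq Cd\sqrt\delta\leq Cd\rho$. It follows that $\Sigma$ is covered by $\Delta^{N}$ balls of radius $Cd\rho$. This proves \eqref{eq:fiber}.

Now let $z_{0}\in S_{d}(\bt)$, say $z_{0}\in Z_{\bs}$ with $\bs\in D(\bt,\delta)$. Every component of $Z_{\bs}$ has dimension at least $n-N$. Cutting with an affine subspace if necessary, we find an irreducible variety $Z\subseteq Z_{\bs}$ through $z_{0}$, of dimension $n-N$ and degree at most $\Delta$. By Lelong's inequality, $Z\cap B(z_{0},\rho)$ has volume at least $c\rho^{2(n-N)}$. By Wirtinger's theorem, this volume is the sum of the volumes of the coordinate projections, counted with multiplicity; see \cite{Chirka} for both facts. The multiplicities are at most $\Delta$. So $\pi(Z\cap B(z_{0},\rho))$ has volume at least $c\rho^{2(n-N)}/\Delta$ for some $\pi$. (If $N=n$, the space $\C^{0}$ has volume $1$.) For each $w$ in this image, the $\rho$-neighborhood of $\Sigma$ contains a ball of $\pi^{-1}(w)$ of radius $\rho$ that lies in $B(z_{0},2\rho)$.

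Consequently, if $S_{d}(\bt)$ contains $K$ points at mutual distances at least $4\rho$, then
$$
cK\rho^{2n}/\Delta\leq\sum_{\pi}\int_{|w|\leq2d}v_{\pi}(w,\bt)\,dw.
$$
By \eqref{eq:fiber} and Chebyshev's inequality, $K\leq d^{\gamma_{3}}\rho^{-2(n-N)}$ for all $\bt$ outside a set of measure $Cd^{-2}$. It is enough to consider the $O(\log d)$ dyadic values of $\rho$. The Borel-Cantelli lemma completes the proof.
\end{proof}

We now fix the remaining data. Put
$$
A_{0}=0,\qquad A_{q+1}=(2n+1)A_{q}+2\gamma+4,\qquad\omega=4NA_{N}+4,\qquad R(z)=2+|z|.
$$
Fix $\bt$ as in Lemma \ref{lem:cover} and $d_{0}$ as in Lemma \ref{lem:compare}. Since $F_{j}(0,z)=1$, the three circles theorem in the variable $t$ and \eqref{eq:family} give
\begin{equation}\label{eq:lower}
\log\Pi(z,d)\geq-CR(z)\log(2d).
\end{equation}
In particular, $\Pi_{\ast}>0$ everywhere, and $d(z)\leq R(z)^{2}$ for large $|z|$.

\begin{lemma}\label{lem:sphere}
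Let $0\leq q<N$ and $0<c\leq1$. There are $0<c'\leq c/8$ and $C$ with the following property. Given $z_{0}\in\C^{n}$, put $\rho=cR(z_{0})^{-A_{q}}$ and $\rho'=c'R(z_{0})^{-A_{q+1}}$. Then there are a complex affine $N$-plane $\Lambda$ through $z_{0}$ and $r\in(\rho/4,\rho/2)$ such that $\Pi_{\ast}\leq e^{Cp}|\bF|$ on the $\rho'$-neighborhood of the sphere $\Lambda\cap\partial B(z_{0},r)$.
\end{lemma}
\begin{proof}
Suppose that a set is covered by $J\varepsilon^{-2(n-N)}$ balls of radius $\varepsilon\leq\rho/100$. Double these balls, and retain those that meet the shell $\rho/4\leq|z-z_{0}|\leq\rho/2$. A uniformly distributed $N$-plane through $z_{0}$ meets any one of them with probability at most $C(\varepsilon/\rho)^{2(n-N)}$. Hence some plane $\Lambda$ meets at most $CJ\rho^{-2n}$ of them. Each of these excludes an interval of radii of length $4\varepsilon$. Therefore some sphere of the required form has distance at least $\varepsilon$ from the set, provided that
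\begin{equation}\label{eq:room}
CJ\varepsilon<\rho^{2n+1}.
\end{equation}

Let $R=R(z_{0})$ be large. For $z\in B(z_{0},1)$ we have $R-3\leq d(z)\leq(R+1)^{2}$. By Lemma \ref{lem:cover} and the choice of $\omega$, the union of the sets $S_{d}(\bt)$ over this range of $d$ has a covering as above with $J=R^{2\gamma+3}$ and $\varepsilon=R^{-A_{q+1}}$. Condition \eqref{eq:room} holds for large $R$, and Lemma \ref{lem:compare} gives the assertion.

It remains to treat $z_{0}$ in a compact set. By \eqref{eq:lower} and Lemma \ref{lem:compare}, the zeros of $\bF$ in $B(z_{0},1)$ lie in $S_{d}(\bt)$ for all large $d$. Taking $J=d^{\gamma}$ and $\varepsilon=d^{-A_{N}}$ with $d$ large, we obtain a sphere on which $\bF\neq0$. Its translates serve for all nearby centers. Since $\Pi_{\ast}$ is locally bounded, the assertion follows by compactness.
\end{proof}

\subsection{Local division}
In what follows, $\iota$ and $\nabla$ refer to the components of $\bF$, which we denote by $\bF_{j}$. We fix an entire function $H$ such that
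\begin{equation}\label{eq:H}
\int|H|^{2}\,\Pi_{\ast}^{-4N}e^{-Cp}<\infty
\end{equation}
for some $C$. In particular $H\in\PW$. The next proof uses a division formula of the kind developed in \cite{Berndtsson,Andersson}, arranged so that one integrates only near the sphere of Lemma \ref{lem:sphere}.

\begin{lemma}\label{lem:local}
Let $z_{0},\rho,\rho'$ be as in Lemma \ref{lem:sphere}. Let $h$ be bounded and holomorphic on $B(z_{0},\rho)$, with values in $K_{l}$. Assume that $\iota h=0$ if $l\geq1$, and that the germs of $h$ belong to the ideal of the $\bF_{j}$ if $l=0$. Then there is a holomorphic $K_{l+1}$-valued function $h'$ on $B(z_{0},\rho'/4)$ such that
$$
\iota h'=Hh,\qquad\sup|h'|\leq e^{Cp(z_{0})}\sup|h|,
$$
where $C$ is independent of $z_{0}$ and $h$.
\end{lemma}
\begin{proof}
Use orthonormal coordinates $z=(z',z'')$ centered at $z_{0}$ in which $\Lambda=\{z''=0\}$. Let $|z|<\rho'/2$ and let $\zeta\in\C^{N}$. Integration of the gradient along a segment gives
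$$
\bF_{j}(\zeta,z'')-\bF_{j}(z)=\sum_{i=1}^{N}g_{ji}(\zeta,z)(\zeta_{i}-z'_{i}),
$$
with holomorphic $g_{ji}$ that are bounded by $e^{Cp(z_{0})}$ for $|\zeta|\leq1$. Adjoin anticommuting generators $\epsilon_{i}$ and $d\bar\zeta_{i}$, $1\leq i\leq N$, with $\iota\epsilon_{i}=\zeta_{i}-z'_{i}$ and $\iota\,d\bar\zeta_{i}=0$. Let $\db$, and hence $\nabla$, act in both $\zeta$ and $z$. The elements $E_{j}=e_{j}+\sum_{i}g_{ji}\epsilon_{i}$ satisfy $\nabla E_{j}=\bF_{j}(\zeta,z'')$. Let $\tilde h$ be obtained from $Hh$ by substituting $(\zeta,z'')$ for $z$ and $E_{j}$ for $e_{j}$. Then $\nabla\tilde h=0$. Put
$$
\sigma=\frac{\sum_{j}\overline{\bF_{j}(\zeta,z'')}E_{j}}{|\bF(\zeta,z'')|^{2}},\qquad
\tau=\frac{\sum_{i}\bar\zeta_{i}\epsilon_{i}}{|\zeta|^{2}-\bar\zeta\cdot z'},
$$
$$
u=\sum_{m=0}^{N-1}\sigma\wedge(\db\sigma)^{m},\qquad v=\sum_{m=0}^{N-1}\tau\wedge(\db\tau)^{m}.
$$
Since $\iota\sigma=\iota\tau=1$, we have $\nabla u=\nabla v=1$ wherever these forms are defined. Note that $v$ contains no $d\bar z$.

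Take cutoff functions $\chi_{0}(\zeta)$ and $\chi_{1}(\zeta)$ with gradients $O(1/\rho')$. The first equals $1$ for $|\zeta|\leq r-\rho'/2$ and is supported in $|\zeta|<r$. The second equals $1$ for $|\zeta|\leq r$ and is supported in $|\zeta|<r+\rho'/2$. The forms
$$
w_{0}=\chi_{0}-\db\chi_{0}\wedge u=1-\nabla((1-\chi_{0})u),\qquad w_{1}=\chi_{1}-\db\chi_{1}\wedge v
$$
are smooth and $\nabla$-closed, and $w_{0}\wedge w_{1}=w_{0}$. Therefore
\begin{equation}\label{eq:homotopy}
\nabla\big((1-\chi_{0})u\wedge w_{1}\wedge\tilde h\big)=w_{1}\wedge\tilde h-w_{0}\wedge\tilde h.
\end{equation}

Let $\mathcal{I}$ be the operation that takes the coefficient of $\prod_{i}(\epsilon_{i}\wedge d\bar\zeta_{i})$ and integrates it in $\zeta$, normalized so that $\mathcal{I}(w_{1})=1$. On forms with compact support in $\zeta$ it commutes with $\nabla$, by Stokes' theorem. In $\mathcal{I}(w_{1}\wedge\tilde h)$ only the top component of $w_{1}$ contributes, and this component already contains all the $\epsilon_{i}$. So the Cauchy-Fantappi\`{e} formula gives $\mathcal{I}(w_{1}\wedge\tilde h)=H(z)h(z)$.

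In $\mathcal{I}(w_{0}\wedge\tilde h)$ only the component of $w_{0}$ of degree $N$ in $d\bar\zeta$ contributes. This component is a multiple of $E_{1}\wedge\dots\wedge E_{N}$, so its product with $\tilde h$ is zero if $l\geq1$. If $l=0$, the integral is, up to a constant factor, the Bochner-Martinelli representation of the sum of the Grothendieck residues of
$$
\frac{(Hh)(\zeta,z'')\det(g_{ji})\,d\zeta_{1}\wedge\dots\wedge d\zeta_{N}}{\bF_{1}(\zeta,z'')\cdots\bF_{N}(\zeta,z'')}
$$
in the ball $|\zeta|<r$ \cite[Ch. 5, \S1]{GH}. There are finitely many common zeros in this ball, because none lies near its boundary. Each residue vanishes, since the numerator belongs to the local ideal. Thus $\mathcal{I}(w_{0}\wedge\tilde h)=0$ in all cases.

Applying $\mathcal{I}$ to \eqref{eq:homotopy}, we get $\nabla\eta=Hh$ on $B(z_{0},\rho'/2)$, where $\eta=\mathcal{I}((1-\chi_{0})u\wedge w_{1}\wedge\tilde h)$. The integrand is supported in the shell $\big||\zeta|-r\big|\leq\rho'/2$. There we have $|u|\leq e^{Cp(z_{0})}|\bF|^{-2N}$, and Lemma \ref{lem:sphere} gives
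$$
|\eta(z)|\leq e^{Cp(z_{0})}\sup|h|\int_{|\zeta|\leq1}\big(|H|\,\Pi_{\ast}^{-2N}\big)(\zeta,z'').
$$
By \eqref{eq:H} and the Cauchy-Schwarz inequality, $\|\eta\|_{L^{2}}\leq e^{Cp(z_{0})}\sup|h|$. We conclude by Lemma \ref{lem:descent}(ii) and the mean value inequality.
\end{proof}

\subsection{Proof of Theorem \ref{th:synthesis}}
Let $G$ be as in statement (i). We patch the local quotients to show that $H^{N}G$ belongs to the ideal of $\PW$ generated by the $\bF_{j}$.

For $0\leq q\leq N$, let $\mathcal{U}_{q}$ be a covering of $\C^{n}$ by balls $B(z_{\alpha},c_{q}R(z_{\alpha})^{-A_{q}})$ that have bounded overlap and whose concentric halves still cover. We take $c_{0}=1$ and choose the other constants successively, using that $R(z)\leq2R(z')$ for $|z-z'|\leq2$. Given $c_{q}$, take $c$ small, let $c'$ be given by Lemma \ref{lem:sphere}, and then take $c_{q+1}$ small. We can arrange in this way that each $U\in\mathcal{U}_{q+1}$ has two properties:
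\begin{enumerate}
\item[(a)] There is $U^{+}\in\mathcal{U}_{q}$ that contains $B(z,cR(z)^{-A_{q}})$ for all $z\in U$.
\item[(b)] $U\subseteq B(z,c'R(z)^{-A_{q+1}}/4)$ for all $z\in U$.
\end{enumerate}
We restrict \v{C}ech cochains along the maps $U\mapsto U^{+}$, and we denote the coboundary by $\mathfrak{d}$. Call a holomorphic cochain \emph{moderate} if all its components are bounded by $e^{Cp}$ with a single $C$.

We construct moderate $q$-cochains $h_{q}$ on $\mathcal{U}_{q+1}$, with values in $K_{q+1}$, such that
$$
\iota h_{0}=HG,\qquad\iota h_{q}=H\,\mathfrak{d}h_{q-1}\quad(1\leq q<N).
$$
On each non-empty intersection of $q+1$ members of $\mathcal{U}_{q+1}$, pick a point $z_{0}$. Apply Lemma \ref{lem:local} to $G$ if $q=0$, and otherwise to the corresponding component of $\mathfrak{d}h_{q-1}$. That component is defined on $B(z_{0},\rho)$ by (a). It is annihilated by $\iota$, because $\iota\mathfrak{d}h_{q-1}=\mathfrak{d}\iota h_{q-1}=0$. By (b), the solution is defined on the whole intersection. At the last stage, $\mathfrak{d}h_{N-1}$ takes values in $K_{N}$ and is annihilated by $\iota$. It is therefore zero, since $\bF\not\equiv0$.

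Restrict all these cochains to $\mathcal{U}_{N}$, and replace $h_{q}$ by $H^{N-1-q}h_{q}$. Then $\iota h_{0}=H^{N}G$, $\iota h_{q}=\mathfrak{d}h_{q-1}$, and $\mathfrak{d}h_{N-1}=0$. Take a partition of unity $(\psi_{\alpha})$ subordinate to $\mathcal{U}_{N}$, with gradients $O(R^{A_{N}})$, and put
$$
\eta_{q}=\sum_{\alpha_{0},\dots,\alpha_{q}}\psi_{\alpha_{0}}\,\db\psi_{\alpha_{1}}\wedge\dots\wedge\db\psi_{\alpha_{q}}\wedge(h_{q})_{\alpha_{0}\dots\alpha_{q}}.
$$
These forms are bounded by $e^{Cp}$. From $\sum\psi_{\alpha}=1$ we obtain
$$
\iota\eta_{0}=H^{N}G,\qquad\iota\eta_{q}=(-1)^{q}\db\eta_{q-1}\quad(1\leq q<N),\qquad\db\eta_{N-1}=0.
$$
Hence $\nabla(\sum\pm\eta_{q})=H^{N}G$ for a suitable choice of signs. By Lemma \ref{lem:descent}(i), $H^{N}G$ lies in the ideal generated by the $\bF_{j}$.

Finally, apply Proposition \ref{prop:approx} with $g=1$ and $\kappa=2N$. Each $H_{W}$ satisfies \eqref{eq:H}, so $H_{W}^{N}G$ belongs to the ideal. Since $H_{W}^{N}G\to G$ in $\PW$, statement (i) follows. \qed

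\end{document}
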